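\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\LARGE Ultraspherical multipliers without transplantation}\\[.4cm]
(Claude. Autonomous unpublished manuscript)
\end{center}

\bigskip
{\bf Abstract.} Gasper and Trebels showed that a sequence is an ultraspherical
$L^p$--multiplier, $1<p<\infty$, exactly when its even and odd subsequences are
Jacobi multipliers of order $(\alpha,-1/2)$. We give a short proof, for all
$\alpha\ge-1/2$, which needs no transplantation theorem. It uses four classical
identities for ultraspherical polynomials and M.~Riesz's inequality for conjugate
trigonometric polynomials.

\bigskip
{\bf AMS subject classifications.} 33C45, 42A45, 42A50, 42C10

\section{Introduction}

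The comparison of necessary and sufficient ultraspherical multiplier conditions in
Gasper and Trebels \cite{GT} rests on their Theorem 1.1, which splits a multiplier
into its even and odd subsequences. The hard step is to measure both subsequences in
the same norm. For this step they invoke the transplantation theorem of
Muckenhoupt's memoir \cite{Mu}. That theorem depends on asymptotics of Jacobi
polynomials and on detailed kernel estimates, also in the later Calder\'on--Zygmund
treatment by Ciaurri, Nowak and Stempak \cite{CNS}.

Our aim is to replace this step by a direct calculation. All that is needed is to
shift the index of an ultraspherical expansion by one. Multiplication by
$x=\cos\theta$ moves the index both up and down, and a commutator with the degree
operator separates the two directions. Apart from a term controlled by Minkowski's
inequality, this commutator is an average of ordinary conjugate functions over the
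concentric circles of the unit disc.

\medskip\noindent
We keep the notation of \cite{GT}. For $1\le p<\infty$ the space $L^p_{(a,b)}$ on
$[0,\pi]$ is defined by the norm
$$\|f\|_{L^p_{(a,b)}}=\Big(\int_0^\pi|f(\theta)|^p
\Big(\sin\frac\theta2\Big)^{2a+1}\Big(\cos\frac\theta2\Big)^{2b+1}d\theta\Big)^{1/p}.$$
Let $R_k^{(\alpha,\beta)}=P_k^{(\alpha,\beta)}/P_k^{(\alpha,\beta)}(1)$ be the
normalized Jacobi polynomials \cite{Sz}, and for $f\in L^1_{(\alpha,\beta)}$ put
$$\hat f_{(\alpha,\beta)}(k)=\int_0^\pi f(\theta)R_k^{(\alpha,\beta)}(\cos\theta)
\Big(\sin\frac\theta2\Big)^{2\alpha+1}\Big(\cos\frac\theta2\Big)^{2\beta+1}d\theta .$$
The multiplier norm $\|m\|_{M^p_{(\alpha,\beta);(a,b)}}$ of a sequence
$m=\{m_k\}_{k\ge0}$ is the least $C$ such that, for every $f\in L^p_{(a,b)}$, the
numbers $m_k\hat f_{(\alpha,\beta)}(k)$ are the coefficients of a function $T_mf$ with
\begin{equation}\label{def}
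\|T_mf\|_{L^p_{(a,b)}}\le C\,\|f\|_{L^p_{(a,b)}} .
\end{equation}
It is $\infty$ if there is no such $C$. We abbreviate
$L^p_\alpha=L^p_{(\alpha,\alpha)}$ and
$M^p_{\alpha;\alpha}=M^p_{(\alpha,\alpha);(\alpha,\alpha)}$. The sign $\approx$ denotes
a two--sided estimate with constants depending only on $\alpha$ and $p$.

\medskip\noindent
Call $f$ even if $f(\pi-\theta)=f(\theta)$ and odd if $f(\pi-\theta)=-f(\theta)$.
Admitting only even, or only odd, $f\in L^p_\alpha$ in (\ref{def}) defines the norms
$\|m\|_{M^p_{\alpha;\alpha}|_{\rm even}}$ and $\|m\|_{M^p_{\alpha;\alpha}|_{\rm odd}}$.
The projections onto the even and the odd part are contractions of $L^p_\alpha$, so
\begin{equation}\label{split}
\max\big\{\|m\|_{M^p_{\alpha;\alpha}|_{\rm even}},\,
\|m\|_{M^p_{\alpha;\alpha}|_{\rm odd}}\big\}
\le\|m\|_{M^p_{\alpha;\alpha}}
\le\|m\|_{M^p_{\alpha;\alpha}|_{\rm even}}+\|m\|_{M^p_{\alpha;\alpha}|_{\rm odd}} .
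\end{equation}
The result to be proved is \cite[Theorem 1.1]{GT}. The two equivalences in its first
part are in fact equalities, and we state them as such.

\begin{theorem}\label{main}
Let $\alpha\ge-1/2$. For a sequence $m$ put $m_e=\{m_{2k}\}_{k\ge0}$ and
$m_o=\{m_{2k+1}\}_{k\ge0}$.
\begin{itemize}
\item[a)] For $1\le p<\infty$,
$$\|m\|_{M^p_{\alpha;\alpha}|_{\rm even}}=\|m_e\|_{M^p_{(\alpha,-1/2);(\alpha,-1/2)}},
\qquad
\|m\|_{M^p_{\alpha;\alpha}|_{\rm odd}}=\|m_o\|_{M^p_{(\alpha,1/2);(\alpha,(p-1)/2)}} .$$
\item[b)] For $1<p<\infty$,
$$\|m\|_{M^p_{\alpha;\alpha}}\approx
\|m_e\|_{M^p_{(\alpha,-1/2);(\alpha,-1/2)}}+\|m_o\|_{M^p_{(\alpha,-1/2);(\alpha,-1/2)}} .$$
\end{itemize}
In each relation, finiteness of one side implies finiteness of the other.
\end{theorem}

\noindent
Write $R_n=R_n^{(\alpha,\alpha)}$ and $R_{-1}=0$, and define the two shifts on
polynomials in $x=\cos\theta$ by $S_\pm R_n=R_{n\pm1}$, $n\ge0$. Part b) will follow
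from part a) and the next statement, which is proved in Section~3.

\begin{proposition}\label{shift}
If $\alpha\ge-1/2$ and $1<p<\infty$, then $S_+$ and $S_-$ are bounded in the norm of
$L^p_\alpha$.
\end{proposition}

\noindent
{\bf Remarks} 1. The splitting (\ref{split}) and the change of variables which gives
part a) are taken from \cite{GT}. Our contribution is the proof of part b). The
weighted variants and the Jacobi conditions in \cite[Remark 3 and Theorem 3.1]{GT} use
other cases of transplantation and are not treated here.

\medskip\noindent
2. Proposition \ref{shift} is not new as a statement. Up to normalization it is a case
of Muckenhoupt's theorem, which allows a shift of the index (cf.\
\cite[Lemma 2.5]{CM}). The bound for $S_+$ can also be deduced from the ultraspherical
conjugate function theorem of Muckenhoupt and Stein \cite{MS}. That theorem and its
Riesz transform variants have been obtained by kernel estimates \cite{MS,BMTU}, by
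Littlewood--Paley theory \cite{NS} and by Bellman functions \cite{Wr}. We use none of
these results or methods.

\medskip\noindent
3. Averaging one--dimensional conjugate functions is the method of rotations of
Calder\'on and Zygmund \cite{CZ}. The closest models for Section 3 are Pisier's proof
\cite{Pi} of the Gaussian Riesz transform inequality, from which we borrow the
substitution $x\cos t+y\sin t$, and the work of Arcozzi and Li \cite{AL} on spheres.
Producing raising and lowering operators from a commutator is a standard algebraic
device. When $2\alpha$ is an integer, our commutator is the zonal part of a
Calder\'on type commutator for the Dirichlet--to--Neumann operator of a ball; see
\cite{Ca,EO} for general bounds on such operators.

\section{Proof of Theorem 1.1}

It is enough to test (\ref{def}) on polynomials in $\cos\theta$. Indeed, these are
dense in each space of the theorem, and the even (odd) ones are dense in the even (odd)
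subspace. Moreover the coefficient functionals are continuous by H\"older's inequality.
In the one case where $(a,b)\ne(\alpha,\beta)$ this reads
$$\|g\|_{L^1_{(\alpha,1/2)}}\le\|g\cos(\theta/2)\|_{L^1_{(\alpha,-1/2)}}
\le C\|g\cos(\theta/2)\|_{L^p_{(\alpha,-1/2)}}=C\|g\|_{L^p_{(\alpha,(p-1)/2)}} .$$

\medskip\noindent
For part a), note that the even polynomials in $\cos\theta$ are the functions
$G(\cos2\theta)$ and the odd ones are the functions $\cos\theta\,G(\cos2\theta)$, where
$G$ is an arbitrary polynomial. The weight of $L^p_\alpha$ is
$(\frac12\sin\theta)^{2\alpha+1}$. Using the symmetry about $\pi/2$ and taking $2\theta$
as the new variable, we get
\begin{align*}
\|G(\cos2\theta)\|^p_{L^p_\alpha}
&=2^{-2\alpha-1}\|G(\cos\theta)\|^p_{L^p_{(\alpha,-1/2)}},\\
\|\cos\theta\,G(\cos2\theta)\|^p_{L^p_\alpha}
&=2^{-2\alpha-1}\|G(\cos\theta)\|^p_{L^p_{(\alpha,(p-1)/2)}} .
\end{align*}
The quadratic transformations \cite[(4.1.5)]{Sz} state that
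$$R_{2k}(\cos\theta)=R_k^{(\alpha,-1/2)}(\cos2\theta),\qquad
R_{2k+1}(\cos\theta)=\cos\theta\,R_k^{(\alpha,1/2)}(\cos2\theta).$$
So $T_m$ multiplies the $(\alpha,-1/2)$--coefficients of $G$ by $m_e$ in the even case,
and the $(\alpha,1/2)$--coefficients of $G$ by $m_o$ in the odd case. This proves a).

\medskip\noindent
For part b), put $m'=\{m_{k+1}\}_{k\ge0}$, so that $T_mS_+=S_+T_{m'}$ and
$(m')_e=m_o$. The shift $S_+$ maps the even polynomials bijectively onto the odd ones,
with inverse $S_-$. Proposition \ref{shift} and the even case of a) therefore give
$$\|m\|_{M^p_{\alpha;\alpha}|_{\rm odd}}\approx\|m'\|_{M^p_{\alpha;\alpha}|_{\rm even}}
=\|m_o\|_{M^p_{(\alpha,-1/2);(\alpha,-1/2)}} .$$
Inserting this and the even case of a) into (\ref{split}) proves b). \hfill$\Box$

\section{Boundedness of the shifts}

From now on $f$ is a polynomial in $x$. Set $\lambda=\alpha+1/2\ge0$ and
$c=(\int_0^\pi\sin^{2\lambda}t\,dt)^{-1}$. Let $\|\cdot\|_p$ be the $L^p$--norm for the
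probability measure $d\mu=c\,(1-x^2)^{\lambda-1/2}dx$ on $[-1,1]$; it is a constant
multiple of the norm of $L^p_\alpha$.

Let $\nu$ be the probability measure on $[-1,1]$ proportional to
$(1-s^2)^{\lambda-1}ds$ if $\lambda>0$, and $\nu=\frac12(\delta_{-1}+\delta_1)$ if
$\lambda=0$. For a function $F$ on the closed unit disc and for real $t$ define
$$EF(x)=\int F\big(x,s\sqrt{1-x^2}\,\big)\,d\nu(s),\qquad
f_t(x,y)=f(x\cos t+y\sin t).$$
Let $\sigma$ be the image of $\mu\times\nu$ under
$(x,s)\mapsto(x,y)=(x,s\sqrt{1-x^2})$. For $\lambda=0$ it is normalized arc length on
the unit circle, and for $\lambda>0$ it is proportional to
$$(1-x^2)^{\lambda-1/2}(1-s^2)^{\lambda-1}\,dx\,ds=(1-x^2-y^2)^{\lambda-1}\,dx\,dy .$$
Thus $\sigma$ is rotation invariant and has $x$--marginal $\mu$. From this and from
Jensen's inequality,
\begin{equation}\label{contr}
\|f_t\|_{L^p(\sigma)}=\|f\|_p,\qquad \|EF\|_p\le\|F\|_{L^p(\sigma)} .
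\end{equation}

\medskip\noindent
We need three more classical identities. The first is the recurrence relation
\cite[(4.7.17)]{Sz},
\begin{equation}\label{rec}
2xR_n=(1+\kappa_n)R_{n+1}+(1-\kappa_n)R_{n-1},\qquad
\kappa_0=1,\quad\kappa_n=\frac{\lambda}{n+\lambda}\ \ (n\ge1).
\end{equation}
The second is Gegenbauer's product formula \cite[(18.17.5)]{DLMF},
\begin{equation}\label{prod}
E[(R_n)_t](x)=R_n(\cos t)\,R_n(x).
\end{equation}
The third is the Poisson formula, for $0\le r<1$ and with $0^0=1$,
\begin{equation}\label{poisson}
r^n=\int_0^\pi R_n(\cos t)\,q_r(t)\,dt,\qquad
q_r(t)=\frac{c\,(1-r^2)\sin^{2\lambda}t}{(1-2r\cos t+r^2)^{\lambda+1}} .
\end{equation}
For $\lambda>0$ one obtains (\ref{poisson}) by applying $1+\lambda^{-1}r\,\partial_r$
to the generating function $\sum C_n^\lambda(x)r^n=(1-2rx+r^2)^{-\lambda}$ and using
$\int C_k^\lambda R_n\,d\mu=\kappa_n\delta_{kn}$; see \cite[(4.7.23), (4.7.15)]{Sz}. For
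$\lambda=0$ we have $R_n(\cos t)=\cos nt$, and (\ref{rec})--(\ref{poisson}) are familiar
trigonometric formulas.

We also use M.~Riesz's inequality \cite[Chap.~VII, (2.4)]{Zy}: if $1<p<\infty$ and $g$
is a trigonometric polynomial, then
\begin{equation}\label{riesz}
\|\tilde g\|_{L^p(0,2\pi)}\le A_p\|g\|_{L^p(0,2\pi)},\qquad
\tilde g(\phi)=\frac1{2\pi}\int_0^\pi\big(g(\phi-t)-g(\phi+t)\big)\cot\frac t2\,dt .
\end{equation}

\medskip\noindent
Now define linear operators on polynomials by
$$Xf=xf,\qquad Q_rR_n=r^nR_n,\qquad NR_n=nR_n,\qquad K=NX-XN .$$

\begin{lemma}\label{lem}
Let $\lambda\ge0$ and $1<p<\infty$. For every polynomial $f$,
\begin{itemize}
\item[a)] $\|Q_rf\|_p\le\|f\|_p$ for $0\le r<1$,
\item[b)] $\|Kf\|_p\le B\,\|f\|_p$, where $B$ depends only on $\lambda$ and $p$.
\end{itemize}
\end{lemma}

\noindent
Let us first deduce Proposition \ref{shift} from the lemma. Since
$KR_n=(N-n)(xR_n)$, the recurrence (\ref{rec}) gives
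$2KR_n=(1+\kappa_n)R_{n+1}-(1-\kappa_n)R_{n-1}$. Hence
$$(X\pm K)R_n=(1\pm\kappa_n)R_{n\pm1} .$$
It remains to remove the factors $1\pm\kappa_n$. For $\lambda>0$ and $n\ge0$,
$$\frac1{1+\kappa_n}=1-\frac{\lambda}{n+2\lambda},\qquad
\frac1{1-\kappa_{n+1}}=1+\frac{\lambda}{n+1},$$
and so, as one checks on each $R_n$,
$$S_+=(X+K)\Big(I-\lambda\int_0^1r^{2\lambda-1}Q_r\,dr\Big),\qquad
S_-=\Big(I+\lambda\int_0^1Q_r\,dr\Big)(X-K).$$
For $\lambda=0$ we have instead $S_+=(X+K)(I-\frac12Q_0)$ and $S_-=X-K$. As $X$ is a
contraction, in both cases
$$\|S_+\|\le\tfrac32(1+B),\qquad\|S_-\|\le(1+\lambda)(1+B),$$
which is Proposition \ref{shift}. \hfill$\Box$

\bigskip\noindent
{\bf Remark} 4. Some form of (\ref{riesz}) is unavoidable, because it is already
contained in the trigonometric case $\alpha=-1/2$ of Theorem \ref{main}~b). Take
$m_k=\sin(k\pi/2)$. Then $m_e=0$, while $m_o=\{(-1)^k\}$ acts as the reflection
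$\theta\mapsto\pi-\theta$, so the theorem says that $T_m$ is bounded. But
$T_mg(\theta)=\tilde g(\theta+\pi/2)$ for every finite sum
$g=\sum a_k\cos(2k+1)\theta$.

\bigskip\noindent
{\bf Proof of Lemma \ref{lem}.} By (\ref{prod}) and (\ref{poisson}) we have
$Q_rf=\int_0^\pi Ef_t\;q_r(t)\,dt$. The function $q_r$ is nonnegative and has integral
$1$, so a) follows from (\ref{contr}) and Minkowski's inequality.

\medskip\noindent
For b), subtract (\ref{poisson}) from its case $n=0$, divide by $1-r$, and let
$r\to1$. Dominated convergence applies because $1-R_n(\cos t)=O(t^2)$ and
$1-2r\cos t+r^2\ge1-\cos t$ for $r\ge1/2$. Since $\sin^2t/(2-2\cos t)=\cos^2(t/2)$, the
result is
$$n=\int_0^\pi\frac{1-R_n(\cos t)}{1-\cos t}\,w(t)\,dt,\qquad
w(t)=c\,\cos^{2\lambda}\frac t2 .$$
The case $n=1$ shows that $\int_0^\pi w\,dt=1$. By (\ref{prod}) and linearity,
$$Nf=\int_0^\pi\frac{f-Ef_t}{1-\cos t}\,w(t)\,dt .$$
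Apply this to $xf$ and to $f$. We have $(xf)_t=(x\cos t+y\sin t)f_t$, and $E$ commutes
with multiplication by $x$. Therefore
\begin{equation}\label{comm}
Kf=\int_0^\pi\frac{E[(x-x\cos t-y\sin t)f_t]}{1-\cos t}\,w(t)\,dt
=\int_0^\pi E\Big[\Big(x-y\cot\frac t2\Big)f_t\Big]w(t)\,dt .
\end{equation}
To handle the cotangent, introduce on the disc the function
$$Hf=\frac1{2\pi}\int_0^\pi(f_t-f_{-t})\cot\frac t2\,dt ,$$
whose integrand is bounded. On the circle $(x,y)=(\rho\cos\phi,\rho\sin\phi)$ we have
$f_t=g(\phi-t)$ with $g(\phi)=f(\rho\cos\phi)$, so there $Hf=\tilde g(\phi)$. Being
rotation invariant, $\sigma$ is an average of the uniform measures on these circles.
Raising (\ref{riesz}) to the power $p$ and averaging over $\rho$ gives
\begin{equation}\label{H}
\|Hf\|_{L^p(\sigma)}\le A_p\|f\|_p .
\end{equation}
The symmetry of $\nu$ implies $E[yf_{-t}]=-E[yf_t]$, and hence by Fubini's theorem
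$$\int_0^\pi E[yf_t]\cot\frac t2\,dt=\pi E[y\,Hf].$$
Writing $w=c-(c-w)$ in the cotangent term of (\ref{comm}), we arrive at
$$Kf=-\pi c\,E[y\,Hf]+\int_0^\pi E\big[\big(x\,w(t)+y\,v(t)\big)f_t\big]\,dt,\qquad
v(t)=\big(c-w(t)\big)\cot\frac t2 .$$
The function $v$ is nonnegative, and it is bounded because $c-w(t)=O(t^2)$. Since
$|x|,|y|\le1$, Minkowski's inequality together with (\ref{contr}) and (\ref{H}) yields
b) with
$$B=\pi cA_p+1+\int_0^\pi v(t)\,dt .$$
This completes the proof of the lemma, and with it that of Theorem \ref{main}.
\hfill$\Box$

\end{document}
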